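\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Blow-ups of complex tori and homogeneous spaces]{The Oka property and dominability of blow-ups \\ of complex tori and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Affine space remains Oka when it is blown up along any algebraic submanifold. For abelian varieties this was recently found to fail, with centres of codimension $2$ in dimension at least $1000$. We show that for complex tori the outcome is governed by the ratio of the dimension $n$ to the codimension $c\geq 2$ of the centres. If $n\leq 2c-2$, then every blow-up of every torus is Oka. If $n\geq 3c-1$, then almost every principally polarised abelian variety has an iterated blow-up with smooth centres that is not even dominable. In particular, a blow-up of any prescribed codimension can destroy the Oka property of a projective manifold. We also prove that every homogeneous complex manifold blown up at finitely many points is Oka.
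\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
A complex manifold $Y$ is an Oka manifold if holomorphic maps to $Y$ from neighbourhoods of compact convex sets in $\C^m$ are uniformly approximable on those sets by entire maps. This simple condition is equivalent to the Oka principle for maps from Stein spaces to $Y$; see Gromov's paper \cite{Gromov} and Forstneri\v c's monograph \cite{Forstneric}. An Oka manifold $Y$ of dimension $n$ is dominable, that is, some holomorphic map $\C^n\to Y$ has rank $n$ at some point. The oldest examples, due to Grauert, are the homogeneous spaces of complex Lie groups.

Blowing up a submanifold adds nothing but projective spaces to a manifold, so one might expect it to preserve the Oka property. L\'arusson and Truong \cite{LT} proved that it does for $\C^n$, and for all manifolds of Class $\mathscr A$, whatever the algebraic centre. Their motivation was the question of birational invariance of the Oka property, and they stressed how little was known even when the centre is a point. For complex tori, the result available to them was that finitely many points may be blown up \cite[Corollary 6.4.12]{Forstneric}; its origin is in the work of Buzzard and Lu \cite{BL}.

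Two recent papers have changed the picture. An, Du, Guo, Wang, and Xie \cite{ADGWX} found a local characterisation of Oka manifolds and deduced that all rationally connected projective manifolds are Oka. Blowing up is therefore harmless in that class. Wu and Zhou \cite{WZ} showed that it is not harmless for tori.

\begin{theorem*}[Wu and Zhou]
For every $n\geq 1000$, there is an abelian variety of dimension $n$ that ceases to be dominable after finitely many blow-ups with smooth centres of codimension $2$.
\end{theorem*}

So the two general results on tori concern the smallest and the largest possible centres, and they point in opposite directions. Our main result shows that the transition takes place at a codimension proportional to the dimension.

\begin{main-theorem}
Let $2\leq c\leq n$.
\begin{enumerate}
\item[(a)] If $n\leq 2c-2$, then every complex torus of dimension $n$, blown up along any submanifold of codimension at least $c$, is Oka.
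\item[(b)] If $n\geq 3c-1$, then almost every principally polarised abelian variety of dimension $n$ ceases to be dominable, and hence Oka, after a suitable finite sequence of blow-ups with smooth centres of codimension $c$.
\end{enumerate}
\end{main-theorem}

Most of the work goes into part (b), which follows from the next theorem. We write $\B$ for the open unit ball in $\C^n$, and $Jf$ for the Jacobian determinant of a holomorphic map $f$ from $\B$ to $\C^n$ or to a torus $\C^n/\Lambda$. Submanifolds are said to meet transversely if, near each point, those passing through it are defined by disjoint subsets of one system of coordinates.

\begin{theorem} \label{t:negative}
Let $c\geq 2$ and $n\geq 3c-1$. For almost every $\tau$ in the Siegel upper half-space, the abelian variety $A=\C^n/(\Z^n+\tau\Z^n)$ contains connected algebraic submanifolds $Z_1,\ldots,Z_N$ of codimension $c$, meeting transversely, with the following property. There is $C>0$ such that every holomorphic map $f:\B\to A$ with $|Jf(0)|>C$ takes a noncritical point into $Z=Z_1\cup\cdots\cup Z_N$.
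\end{theorem}

\begin{corollary} \label{c:negative}
With this notation, let $X$ be obtained from $A$ by successively blowing up the preimages of $Z_1,\ldots,Z_N$. Then the Kobayashi--Eisenman pseudovolume of $X$ is positive over $A\setminus Z$, and neither $X$ nor $A\setminus Z$ is dominable. Consequently, for all $c\geq 2$ and $n\geq 3c-1$, there is a projective Oka manifold of dimension $n$ whose blow-up along some connected submanifold of codimension $c$ is not Oka.
\end{corollary}

Thus no hypothesis on the codimension alone can extend the theorem of L\'arusson and Truong to all projective Oka manifolds. For $c=2$, the corollary brings the dimension in the theorem of Wu and Zhou down to $5$.

The outline of our proof is theirs: choose the periods and the centres at random, bound a second moment by treating low and high frequencies separately, and apply the Borel--Cantelli lemma. They apply this scheme to a long straight disc that approximates a small part of the image of $f$. We apply it to the whole curved image, using all $n$ singular values of $df$ at once. This calls for a Diophantine estimate for complex exterior products of periods (Lemma \ref{l:diophantine}) and a bound on the self-overlap of the image at every scale (Lemma \ref{l:energy}). The last step is in the spirit of the Fourier-analytic proofs of projection theorems in geometric measure theory \cite{Mattila}.

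Part (a) of the main theorem is a special case of the following result.

\begin{theorem} \label{t:positive}
Let $A$ be a complex torus of dimension $n\geq 2$ and $Z$ be a closed analytic subset of $A$ with $2\dim Z\leq n-2$. Then $A\setminus Z$ is Oka, and so is every smooth modification of $A$ that is an isomorphism over $A\setminus Z$.
\end{theorem}

The proof is short, given the criterion of \cite{ADGWX}. It rests on the fact that a real subtorus of dimension $n+1$ contains a complex line. Wu and Zhou used such subtori to construct dominating maps that avoid specially placed centres.

\begin{remark}
We do not determine the exact threshold: our arguments say nothing when $2c-1\leq n\leq 3c-2$. The factor $3$ comes from the cubic error in the midpoint rule in the proof of Lemma \ref{l:energy}. We expect (b) to hold for all $n\geq 2c$, but have not proved this.
\end{remark}

For finite centres, Theorem \ref{t:positive} extends to all of Grauert's examples, compact or not. Among them are the quotients of semisimple groups by arbitrary discrete subgroups.

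\begin{theorem} \label{t:homogeneous}
Let $X$ be a complex manifold of dimension $n\geq 2$ on which a connected complex Lie group acts holomorphically and transitively. If $F\subset X$ is finite, then both $X\setminus F$ and the blow-up of $X$ along $F$ are Oka.
\end{theorem}

We do not know whether every compact Oka manifold blown up at a point is Oka.

Section \ref{sec:negative} contains the proof of Theorem \ref{t:negative}. Corollary \ref{c:negative} and Theorems \ref{t:positive} and \ref{t:homogeneous} are proved in Section \ref{sec:other}.

\section{Proof of Theorem \ref{t:negative}}
\label{sec:negative}

\subsection{}
Let $\Lambda=\Z^n+\tau\Z^n$ and $d=n-c$. Note that $2d\geq n$. The constants implied by $\lesssim$ and $O$ may depend on $n$, $\tau$, and auxiliary data that are fixed once and for all. They never depend on the maps or on the scales $L$, $K$, $r$ that appear below.

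We begin by choosing $\tau$. If $\lambda_1,\ldots,\lambda_k\in\C^n$ are linearly independent over $\R$, let $h$ and $h_\C$ be the Euclidean norms of $\lambda_1\wedge\cdots\wedge\lambda_k$ in the real and in the complex exterior power of $\C^n$, respectively. Gram--Schmidt orthogonalisation shows that $h_\C\leq h\leq|\lambda_1|\cdots|\lambda_k|$.

\begin{lemma} \label{l:diophantine}
Almost every $\tau$ has the following property. For each $\epsilon>0$ and $1\leq k\leq n$, all $\R$-independent $\lambda_1,\ldots,\lambda_k\in\Lambda$ satisfy
\[ h_\C\gtrsim h^{1-\omega}, \qquad\text{where } \omega=\frac n{n-k+1}+\epsilon, \]
with a constant depending on $\epsilon$.
\end{lemma}

\begin{proof}
We may restrict $\tau$ to a compact set. Let $U$ be a $k$-dimensional subspace of $\R^{2n}$. Write an orthonormal basis of $U$ as the columns of a matrix $\binom xy$, with $x$ and $y$ of size $n\times k$, and put $M=x+\tau y$. We claim that
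\[ (\tau,g,g')\mapsto g(x+\tau y)g', \qquad g\in\GL_n(\C),\ g'\in\GL_k(\C), \]
is a submersion to the space of complex $n\times k$ matrices. It suffices to check this when $g$ and $g'$ are identity matrices. Varying $g$ and $g'$ yields all matrices that take $\ker M$ into the image of $M$. So we need every bilinear form on $\ker M^t\times\ker M$ to be of the form $(p,q)\mapsto p^tSyq$ with $S$ symmetric. This is the case if $y$ is injective on $\ker M$ and $y(\ker M)\cap\ker M^t=0$. The first condition is clear. For the second, let $Mq=0$ and $p=yq\in\ker M^t$. Then $M\bar q=(\tau-\bar\tau)\bar p$, so $0=p^tM\bar q=2i\,p^t(\Im\tau)\bar p$, and $p=0$. This proves the claim.

Let $|{\wedge}M|$ be the norm of the complex exterior product of the columns of $M$. It is the product of the distances of the columns from the complex spans of their predecessors. Hence $|{\wedge}M|^{-2s}$ is locally integrable on the space of all matrices when $0<s<n-k+1$. The submersions above form a compact smooth family, so they push Lebesgue measure on a fixed compact set forward to measures of uniformly bounded density. It follows that the set of $\tau$ with $|{\wedge}(x+\tau y)|<t$ has measure $O(t^{2s})$, uniformly in $U$.

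If $U$ is rational, its height $H_U$ is the covolume of $\Z^{2n}\cap U$ in $U$. There are $O(T^{2n})$ rational subspaces of height at most $T$ \cite{Schmidt}. Take $s$ with $s\omega>n$. Then $\sum_U H_U^{-2s\omega}<\infty$, and the Borel--Cantelli lemma shows that for almost every $\tau$ we have $|{\wedge}(x+\tau y)|\gtrsim H_U^{-\omega}$ for all rational $U$. Finally, let $U$ be spanned by the integer coordinate vectors of $\lambda_1,\ldots,\lambda_k$. Then $h\gtrsim H_U$, and $h_\C/h$ is comparable to $|{\wedge}(x+\tau y)|$.
\end{proof}

From now on, $\tau$ is as in Lemma \ref{l:diophantine}, and
\[ \epsilon=\frac1{24n}, \qquad b=\frac{2n+2}\epsilon, \qquad m=(2n+3)b. \]
We shall need to count lattice points in complex ellipsoids.

\begin{lemma} \label{l:count}
Let $0<r\leq 1$, let $g\in\GL_n(\C)$ satisfy $\|g^{-1}\|\leq 1$, and let $\Delta=|\det g|$. Then
\[ \frac{\#(\Lambda\cap rg\B)}{\Delta^2}\lesssim \Delta^{-2}+r^{n+1}+\sum_{k=1}^n r^k\Delta^{\epsilon-(n-k+1)/n}. \]
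\end{lemma}

\begin{proof}
Suppose that exactly $k$ of the successive minima of the lattice $g^{-1}\Lambda$ are at most $r$, and that they are attained at $g^{-1}\lambda_1,\ldots,g^{-1}\lambda_k$. If $k=0$, there is only one point to count. Otherwise, the standard bound in terms of successive minima gives
\[ \#(\Lambda\cap rg\B)\lesssim\prod_{j=1}^k\frac r{|g^{-1}\lambda_j|}\leq\frac{r^k}{h'}, \]
where $h'$ is the norm of the real exterior product of the vectors $g^{-1}\lambda_j$. The singular values of $g^{-1}$ are at most $1$. Their product is $\Delta^{-1}$ if $g^{-1}$ is viewed as a complex map and $\Delta^{-2}$ if it is viewed as a real one. Hence
\[ h'\geq\Delta^{-2}h \qquad\text{and}\qquad h'\geq\Delta^{-1}h_\C, \]
where $h$ and $h_\C$ refer to $\lambda_1,\ldots,\lambda_k$. Since $h\gtrsim 1$, the first inequality settles the case $k>n$. If $k\leq n$, then Lemma \ref{l:diophantine} and a weighted geometric mean give
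\[ \Delta^2h'\gtrsim\max\{h,\Delta h^{1-\omega}\}\geq\Delta^{1/\omega}. \]
It remains to note that $\Delta\geq 1$ and $1/\omega\geq(n-k+1)/n-\epsilon$.
\end{proof}

\subsection{}
Next we reduce the theorem to a statement about countably many polynomial maps. For an integer $L\geq 2$, let $\mathscr P_L$ be the set of polynomial maps $P:\C^n\to\C^n$ of degree at most $m$, with coefficients in $L^{-2n-2}\Z[i]$ of absolute value at most $L$, such that
\[ \|dP(0)\|\geq L^{1/2} \qquad\text{and}\qquad |JP(0)|\geq L^{-\epsilon}. \]
The cardinality of $\mathscr P_L$ is bounded by a fixed power of $L$. The following lemma is a variant of the rescaling arguments of Brody and Zalcman.

\begin{lemma} \label{l:rescale}
For every $L_0$ there is $C>0$ such that if $F:\B\to\C^n$ is holomorphic and $|JF(0)|>C$, then there are $L\geq L_0$, $P\in\mathscr P_L$, and $\lambda\in\Lambda$ for which every point of $P(\B)+\lambda$ is the image of a noncritical point of $F$.
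\end{lemma}

\begin{proof}
Replacing $F(z)$ by $F(z/2)$, we may assume that $F$ is holomorphic near $\overline\B$. Let $p=bn+1$ and $\Phi_F=|JF|^b\|dF\|$. Let $z_0$ maximise $(1-|z|)^p\Phi_F(z)$, and put $F_1(z)=F(z_0+\frac12(1-|z_0|)z)$. Then
\[ \Phi_{F_1}\leq 2^p\Phi_{F_1}(0)\ \text{ on }\B, \qquad \Phi_{F_1}(0)\geq 2^{-p}\Phi_F(0). \]
Write $\ell=\|dF_1(0)\|$ and $j=|JF_1(0)|\leq\ell^n$. By taking $C$ large, we make $j^b\ell=\Phi_{F_1}(0)$, and hence $\ell$, as large as we please. In particular, $j\geq\ell^{-1/b}$. On $\B$ we have
\[ |JF_1|^p\leq\Phi_{F_1}^n\leq 2^{np}j^{p-1}\ell^n\leq\big(2^n\ell^{1/b}j\big)^p. \]
By the Schwarz lemma, $|JF_1|\geq j/2$ on the ball of radius $2^{-n-2}\ell^{-1/b}$. The bound on $\Phi_{F_1}$ then gives $\|dF_1\|\lesssim\ell$ on that ball.

Let $F_2(z)=F_1(\ell^{-2/b}z)-\lambda$, with $\lambda\in\Lambda$ chosen so that $|F_2(0)|\lesssim 1$. Then $\|dF_2(0)\|=\ell^{1-2/b}$, and on the ball of radius $2^{-n-2}\ell^{1/b}$,
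\[ |F_2|\lesssim\ell^{1-1/b}, \qquad |JF_2|\geq\tfrac12\ell^{-(2n+1)/b}. \]
Let $L=\lceil\ell\rceil$. Let $P$ be the Taylor polynomial of $F_2$ of degree $m$, with its coefficients rounded to $L^{-2n-2}\Z[i]$. By the Cauchy estimates, $|P-F_2|\lesssim L^{-2n-2}$ on $2\B$, and $P\in\mathscr P_L$ if $\ell$ is large. On $2\B$ we also have $\|(dF_2)^{-1}\|\lesssim L^n$ and $\|d^2F_2\|\lesssim L$. By the quantitative inverse function theorem, for each $z\in\B$, the set $F_2(2\B)$ contains a ball of radius $\gtrsim L^{-2n-1}$ about $F_2(z)$. For large $L$, this ball contains $P(z)$.
\end{proof}

\subsection{}
In this subsection and the next two, we fix $P\in\mathscr P_L$. We first choose coordinates that separate the different rates at which $P$ stretches. Let $\D$ be the open unit disc.

\begin{lemma} \label{l:coordinates}
There are positive numbers $a_1,\ldots,a_n$ with
\[ a_1\gtrsim L^{1/2}, \qquad a_1\cdots a_n\geq L^{-\epsilon}, \]
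and an injective holomorphic map $\psi:3\D^n\to\B$ with $\|(d\psi)^{\pm1}\|\lesssim 1$, such that, after renumbering its components, $Q=P\circ\psi$ has a triangular Jacobian matrix and
\[ |\partial_jQ|\lesssim a_j\lesssim|\partial_jQ_j|, \qquad j=1,\ldots,n. \]
\end{lemma}

\begin{proof}
Let $M_k$ be the largest supremum norm on $\B$ of a $k\times k$ minor of $dP$, let $M_0=1$, and put $a_k=M_k/M_{k-1}$. The first two inequalities hold by the definition of $\mathscr P_L$.

By compactness, a product of boundedly many polynomials of bounded degree, each of supremum norm $1$ on $\B$, has supremum $\gtrsim 1$ on $\frac12\B$. Hence there is $z_0\in\frac12\B$ at which every minor of $dP$ is comparable in absolute value to its supremum norm. Apply Gaussian elimination with complete pivoting to $dP(z_0)$. After permuting rows and columns, we get
\[ dP(z_0)=E_1\operatorname{diag}(p_1,\ldots,p_n)E_2, \qquad |p_{k+1}|\leq 2|p_k|, \]
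where $E_1$ and $E_2$ are unipotent lower and upper triangular matrices with entries bounded by $1$. So the leading principal $k\times k$ minor $D_k$ of $dP$ satisfies $|D_k(z_0)|=|p_1\cdots p_k|\gtrsim M_k$, and $a_{k+1}\lesssim a_k$. By the Cauchy estimates, $|D_k|\gtrsim M_k$ on a ball of radius $\gtrsim 1$ about $z_0$.

On this ball, let $\xi_j$ be the unique vector field of the form $\partial_j+\sum_{i<j}b_{ij}\partial_i$ that annihilates $P_1,\ldots,P_{j-1}$. By Cramer's rule, up to sign, $D_{j-1}b_{ij}$ is a minor of size $j-1$, and $D_{j-1}\xi_jP_l$ is a minor of size $j$ for $l\geq j$. Hence $|b_{ij}|\lesssim 1$ and $|\xi_jP|\lesssim a_j$. Compose the flows of these fields to define
\[ \psi(u)=\exp(\rho u_n\xi_n)\circ\cdots\circ\exp(\rho u_1\xi_1)(z_0). \]
For a sufficiently small constant $\rho>0$, this map is defined and injective on $3\D^n$, and $\|(d\psi)^{\pm1}\|\lesssim 1$. The flow of $\xi_j$ preserves $P_i$ for $i<j$, so $Q_i$ depends only on $u_1,\ldots,u_i$. Thus $dQ$ is triangular, and $\partial_j\psi$ lies in the common kernel of $dP_1,\ldots,dP_{j-1}$. It is therefore a linear combination of $\xi_j,\ldots,\xi_n$ with bounded coefficients, so $|\partial_jQ|\lesssim a_j$. The lower bounds follow, because $\prod_j|\partial_jQ_j|=|JQ|\gtrsim a_1\cdots a_n$.
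\end{proof}

\subsection{}
Fix a smooth probability density $\chi$ with compact support in $\D^n$. Let $\mu$ be its push-forward to $A$ by $Q$. It is a smooth probability density with respect to normalised Haar measure, supported in the image of $P(\B)$. Let $H(x,y)=x^t(\Im\tau)^{-1}\bar y$ be the principal polarisation. The characters of $A$ are $x\mapsto\exp(2\pi i\Im H(x,\lambda))$, $\lambda\in\Lambda$, so we may index Fourier coefficients by $\Lambda$.

\begin{lemma} \label{l:energy}
For all $K\geq 1$,
\[ \sum_{|\lambda|\leq K}|\hat\mu(\lambda)|^2\lesssim K^{2d-1/4}. \]
\end{lemma}

\begin{proof}
Let $r=1/K$. Fix a smooth function $\phi\geq 0$ supported in $\B$ whose Fourier transform is nonnegative everywhere and positive on $\overline\B$; the autocorrelation of a narrow bump function will do. Let $\phi_r$ be the $\Lambda$-periodisation of $r^{-2n}\phi(x/r)$. For a measure $\nu$ on $A$, put
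\[ E(\nu)=\iint\phi_r(x-y)\,d\nu(x)\,d\nu(y). \]
Then $E^{1/2}$ is a seminorm, it is monotone on positive measures, and the sum to be estimated is $O(E(\mu))$.

Let $\delta_j=\min\{1,(r/a_j)^{1/3}\}$. Tile $\C^n$ by boxes whose $j$-th factor is a square of side $\delta_j/2$. The boxes that meet $\D^n$ lie in $2\D^n$. Up to a constant factor, $\mu$ is dominated by an average of the push-forwards of the uniform probability measures on these boxes. It therefore suffices to show that if $u$ and $u'$ are independent and uniformly distributed in one such box, then
\begin{equation} \label{eq:collision}
\operatorname{Prob}\big(Q(u)-Q(u')\in\Lambda+r\B\big)\lesssim r^{2c+1/4}.
\end{equation}
Indeed, this gives $E(\mu)\lesssim r^{-2n+2c+1/4}=K^{2d-1/4}$.

By Lemma \ref{l:coordinates} and the Cauchy estimates, on $2\D^n$ we have
\[ \delta_i\delta_j\delta_k\,|\partial_i\partial_j\partial_kQ|\lesssim\delta_i\delta_j\delta_k\min\{a_i,a_j,a_k\}\leq\delta_i\delta_j\delta_k(a_ia_ja_k)^{1/3}\leq r. \]
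Write $w=(u+u')/2$ and $u-u'=(\delta_1x_1,\ldots,\delta_nx_n)$, so $x\in\D^n$. In the Taylor expansion about $w$, the quadratic terms cancel, and
\[ Q(u)-Q(u')=Tx+O(r), \qquad T=dQ(w)\operatorname{diag}(\delta_1,\ldots,\delta_n). \]
The joint distribution of $(w,x)$ is bounded by a constant times the uniform distribution on the product of the box and $\D^n$. So we may fix $w$ and estimate the volume $V$ of the set of $x\in\D^n$ for which $Tx$ is within $O(r)$ of $\Lambda$.

Let $g=(I+r^{-2}TT^*)^{1/2}$ and $\Delta=\det g$. If $t_1,\ldots,t_n$ are the singular values of $T$, then $\Delta$ is comparable to $\prod_j\max\{1,t_j/r\}$. Each lattice point contributes $O(\prod_j\min\{1,r/t_j\}^2)=O(\Delta^{-2})$ to $V$, and only the lattice points in a bounded multiple of $rg\B$ contribute. Thus $V$ is bounded by the right-hand side in Lemma \ref{l:count}, up to a constant factor.

To bound $\Delta$ from below, note that every $k\times k$ minor of $T$ is $O(r^k\Delta)$. Since $T$ is triangular, any product of distinct diagonal entries is a minor. Hence
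\[ \Delta\gtrsim\prod_{j=1}^n\max\{1,a_j\delta_j/r\}=S^{2/3}, \qquad\text{where } S=\prod_{j=1}^n\max\{1,a_j/r\}. \]
If $r^{-n}\leq L^{1/2}$, then $S\geq a_1\gtrsim r^{-n}$. Otherwise, $S\geq L^{-\epsilon}r^{-n}\geq r^{-n(1-2\epsilon)}$. In both cases,
\[ \Delta\gtrsim r^{-\frac23n(1-2\epsilon)}. \]
The $k$-th term of the sum in Lemma \ref{l:count} is now $O(r^e)$, where
\[ e=k+\tfrac23(n-k+1)-2n\epsilon\geq\tfrac23n+1-\tfrac1{12}\geq 2c+\tfrac14. \]
The last inequality is the hypothesis $n\geq 3c-1$. The terms $\Delta^{-2}\lesssim r^{4n/3-1/9}$ and $r^{n+1}$ are also $O(r^{2c+1/4})$. This proves (\ref{eq:collision}).
\end{proof}

\subsection{}
Let $\|u\|_{-d}$ denote the Sobolev norm on $A$ given by
\[ \|u\|_{-d}^2=\sum_{\lambda\in\Lambda}(1+|\lambda|)^{-2d}|\hat u(\lambda)|^2. \]
Let $\mathscr G$ be the Grassmannian of real subspaces of $\C^n$ of real dimension $2c$. For $W\in\mathscr G$, let $\mu_W(y)$ be the average of $\mu(y+w)$ over $w\in W\cap\B$. We show that $\mu$ is almost invariant along some $W$.

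\begin{lemma} \label{l:invariant}
There is $\gamma>0$, depending only on $n$, such that if $L$ is large enough, then for every $P\in\mathscr P_L$ there is $W\in\mathscr G$ with
\[ \|\mu-\mu_W\|_{-d}^2\lesssim L^{-\gamma}. \]
\end{lemma}

\begin{proof}
Choose unit vectors $v$ and $v'$ with $dP(0)v'=\|dP(0)\|v$. Let $K=L^{1/(8mn)}$ and
\[ R=\{\lambda\in\Lambda:|\lambda|\leq K,\ |H(v,\lambda)|<L^{-1/4}\}. \]
The set $R$ lies within $O(L^{-1/4})$ of a complex hyperplane. If it contained $n$ vectors independent over $\R$, then by Lemma \ref{l:diophantine} they would satisfy
\[ K^{-n^2}\lesssim h_\C\lesssim K^{n-1}L^{-1/4}, \]
which is false for large $L$. So the real span of $R$ has dimension less than $n\leq 2d$, and there is $W\in\mathscr G$ with $\Im H(w,\lambda)=0$ for all $w\in W$ and $\lambda\in R$. Then $\hat\mu_W=\hat\mu$ on $R$, and $|\hat\mu_W|\leq|\hat\mu|$ everywhere.

Suppose that $|\lambda|\leq K$ and $\lambda\notin R$. Then $\hat\mu(\lambda)$ is the integral over $\B$ of $\exp(-2\pi i\Im H(P(z),\lambda))$ against the density $\psi_*\chi$, whose $C^1$ norm is bounded. The phase is a real polynomial of degree at most $m$, and its gradient at $0$ has norm $\gtrsim L^{1/4}$. By the van der Corput estimate \cite[Proposition 2.1]{SW}, such an integral is $O(\Theta^{-1/m})$, where $\Theta$ is the sum of the absolute values of the nonconstant coefficients of the phase. Thus $|\hat\mu(\lambda)|\lesssim L^{-1/(4m)}$. These frequencies contribute $O(K^{2n}L^{-1/(2m)})=O(L^{-1/(4m)})$ to $\|\mu-\mu_W\|_{-d}^2$.

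Summing Lemma \ref{l:energy} over dyadic shells, we see that the frequencies with $|\lambda|>K$ contribute $O(K^{-1/4})$. We may take $\gamma=1/(32mn)$.
\end{proof}

\subsection{}
We are ready to choose the centres. The following preparations do not involve $P$ or $L$.

Let $(a,W_0)\in A\times\mathscr G$. Take a finite morphism $\sigma:A\to\P^n$ that restricts to a chart $\sigma_0$ from a neighbourhood of $a$ into $\C^n\subset\P^n$, with $\sigma_0(a)=0$. Take a smooth function $\chi_0\geq 0$ with compact support in the image of the chart and $\chi_0(0)>0$. For a complex affine $d$-plane $\Pi$ in $\C^n$, with closure $\overline\Pi$ in $\P^n$, let $Z_\Pi=\sigma^{-1}(\overline\Pi)$. Define a measure $\nu_\Pi$ supported on $Z_\Pi$ by
\[ \int u\,d\nu_\Pi=\int_\Pi\chi_0\cdot(u\circ\sigma_0^{-1}). \]
Let $d\Pi$ be the measure on the space of planes that is invariant under translations and unitary maps. For a test function $u$ on $\C^n$, Plancherel's theorem on the orthogonal complements of the planes, followed by averaging over their directions, gives
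\[ \int\Big|\int_\Pi u\Big|^2d\Pi=\mathrm{const}\int_{\C^n}|\hat u(\zeta)|^2|\zeta|^{-2d}\,d\zeta. \]
Since $d<n$, the right-hand side is bounded by a multiple of the squared Sobolev norm of order $-d$, as long as $u$ is supported in a fixed compact set. Smooth cut-offs and changes of coordinates are bounded on Sobolev spaces. Hence, for smooth $u$ on $A$,
\begin{equation} \label{eq:radon}
\int\Big|\int u\,d\nu_\Pi\Big|^2d\Pi\lesssim\|u\|_{-d}^2.
\end{equation}

The complex $d$-dimensional subspaces of $\C^n$ that contain a given real line form a set of real codimension $2c$, and the real lines in $d_a\sigma_0(W_0)$ form a family of dimension $2c-1$. So some complex subspace $\Pi_0$ is a real complement of $d_a\sigma_0(W_0)$. The addition map $\sigma_0^{-1}(\Pi_0)\times W_0\to A$ is then a local diffeomorphism at $(a,0)$. By the inverse function theorem with parameters, there are open neighbourhoods $U$ of $a$, $\mathscr W$ of $W_0$, and $\mathscr O$ of $\Pi_0$, with $\mathscr O$ relatively compact, such that
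\begin{equation} \label{eq:lower}
\int\mu_W\,d\nu_\Pi\gtrsim\int_U\mu \qquad\text{for } W\in\mathscr W,\ \Pi\in\mathscr O,
\end{equation}
uniformly over all smooth probability densities $\mu$ on $A$.

Cover $A\times\mathscr G$ by finitely many of the sets $U_i\times\mathscr W_i$ obtained in this way, $i=1,\ldots,I$, with associated data $\sigma_i$ and $\mathscr O_i$. Let $q$ be a large integer. For each $i$, choose $q$ planes $\Pi\in\mathscr O_i$ independently at random, with distribution proportional to $d\Pi$. Let $Z_1,\ldots,Z_N$, $N=qI$, be the resulting subvarieties $\sigma_i^{-1}(\overline\Pi)$, and let $Z$ be their union. By Bertini's theorems, almost surely they are smooth and connected, have codimension $c$, and meet transversely.

Let $P\in\mathscr P_L$ with $L$ large, and let $\mu$ and $W$ be as in Lemma \ref{l:invariant}. The sets $U_i$ with $W\in\mathscr W_i$ cover $A$, so one of them has $\mu$-measure at least $1/I$. Fix such an $i$; it does not depend on the random choices. If $\Pi\in\mathscr O_i$ and $Z_\Pi$ misses the image of $P(\B)$ in $A$, then $\int\mu\,d\nu_\Pi=0$, so by (\ref{eq:lower}),
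\[ \int(\mu_W-\mu)\,d\nu_\Pi\gtrsim 1. \]
By (\ref{eq:radon}), Lemma \ref{l:invariant}, and Chebyshev's inequality, this event has probability at most $C_1L^{-\gamma}$ for a constant $C_1$. Therefore $Z$ misses the image of $P(\B)$ with probability at most $(C_1L^{-\gamma})^q$.

Since $\#\mathscr P_L$ grows polynomially, we can fix $q$ so that
\[ \sum_L\#\mathscr P_L\,(C_1L^{-\gamma})^q<\infty. \]
By the Borel--Cantelli lemma, almost surely there is $L_0$ such that $Z$ meets the image of $P(\B)$ for all $L\geq L_0$ and all $P\in\mathscr P_L$. Applying Lemma \ref{l:rescale} to a lifting $F:\B\to\C^n$ of $f$ completes the proof of Theorem \ref{t:negative}.

\section{Other Proofs}
\label{sec:other}

\begin{proof}[Proof of Corollary \ref{c:negative}]
Let $X_0=A$, and let $X_j$ be the blow-up of $X_{j-1}$ along the preimage of $Z_j$. By transversality, this preimage is a connected submanifold of codimension $c$. The differential of $\pi:X=X_N\to A$ is singular at every point over $Z$. Hence, if $f:\B\to X$ is holomorphic, $\pi\circ f$ takes no noncritical point into $Z$, and Theorem \ref{t:negative} gives
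\[ |J(\pi\circ f)(0)|\leq C. \]
This says that the Kobayashi--Eisenman pseudovolume of $X$ is bounded below by a positive multiple of the pullback of the Haar volume form. For an entire map $f:\C^n\to X$, we apply the inequality to $z\mapsto f(z_0+tz)$ and let $t\to\infty$. We conclude that $\pi\circ f$, and hence $f$, is everywhere degenerate. So neither $X$ nor its open subset $A\setminus Z$ is dominable. Finally, $X_0$ is Oka and $X_N$ is not, so for some $j$, $X_{j-1}$ is Oka and $X_j$ is not.
\end{proof}

The positive results rely on a criterion from \cite{ADGWX}. Say that a complex manifold $Y$ of dimension $n$ \textit{has enough entire curves at} $y$ if there are a neighbourhood $V$ of $y$ and holomorphic maps $s_1,\ldots,s_n:V\times\C\to Y$ such that each $s_j(\cdot,0)$ is the inclusion and the vectors $\partial_ts_j(y,0)$ form a basis of $T_yY$. This holds in particular if $y$ is the image of a noncritical point of a holomorphic map $\C^n\to Y$. The following is contained in \cite[Theorems 1.8 and 1.9, Lemma 2.1]{ADGWX}.

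\begin{theorem*}[An, Du, Guo, Wang, and Xie]
Let $Y$ be a connected complex manifold of dimension $n$.
\begin{enumerate}
\item[(A)] If $Y$ has enough entire curves at every point outside a set of $(2n-1)$-dimensional Hausdorff measure zero, then $Y$ is Oka.
\item[(B)] If the complement of a proper closed analytic subset of $Y$ is Oka, then $Y$ is Oka.
\end{enumerate}
\end{theorem*}

By (B), in Theorems \ref{t:positive} and \ref{t:homogeneous} we only need to consider the complements.

\begin{proof}[Proof of Theorem \ref{t:positive}]
Write $A=\C^n/\Lambda$. If $W$ is a real subspace of $\C^n$ of dimension $n+1$ with $W+iW=\C^n$, then $W\cap iW$ is a complex line. Choose such subspaces $W_0,\ldots,W_n$, with lines $\C v_0,\ldots,\C v_n$, so that any $n$ of the vectors $v_j$ form a basis and $W_j+W_k=\C^n$ for $j\neq k$. These conditions define a nonempty open set in a product of real Grassmannians, so we may take each $W_j$ to be spanned by vectors in $\Lambda$. Then the image $T_j$ of $W_j$ in $A$ is a compact subgroup, and $\Sigma_j=Z+T_j$ is compact. If $x\notin\Sigma_j$, then $(y,t)\mapsto y+tv_j$ maps $V\times\C$ into $A\setminus Z$ for some neighbourhood $V$ of $x$. So $A\setminus Z$ has enough entire curves at every point that lies in at most one of the sets $\Sigma_j$.

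By (A), it remains to show that $\Sigma_j\cap\Sigma_k$ has $(2n-1)$-dimensional Hausdorff measure zero when $j\neq k$. The set $Z$ is a finite union of manifolds $S$ of real dimension at most $n-2$. The source of the addition map $S\times T_j\to A$ has dimension at most $2n-1$. By the area formula, the points where its rank is less than $2n-1$ have an image of measure zero. Hence, up to a set of measure zero, $\Sigma_j$ is covered by countably many smooth real hypersurfaces whose tangent spaces contain $W_j$. Since $W_j+W_k=\C^n$, the hypersurfaces for $j$ are transverse to those for $k$, and they intersect in dimension $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:homogeneous}]
Write $X=G/H$, with base point $o$, and let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $G$ and $H$. We first describe three situations in which $X\setminus F$ is Oka, and then show that one of them always occurs.

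\smallskip\noindent
(1) \textit{There are entire curves $\gamma_1,\ldots,\gamma_n$ in a proper closed analytic subset $S$ of $X$ such that $\gamma_j(0)=o$ and the vectors $\gamma_j'(0)$ span $T_oX$.}

The elements $g\in G$ with $gS\cap F\neq\varnothing$ form a proper closed analytic subset $G_0$ of $G$. The points of $X$ whose whole fibre in $G$ lies in $G_0$ form a proper closed analytic subset of $X$. Near any other point, there is a holomorphic section $s$ of $G\to X$ that avoids $G_0$, and the maps $(y,t)\mapsto s(y)\gamma_j(t)$ avoid $F$. So (A) applies.

\smallskip\noindent
(2) \textit{There is a closed complex subgroup $J\supset H$ with $\dim H<\dim J<\dim G$.}

Here we use a triangular substitution of the kind used in \cite{BL} and, for products, in \cite{ADGWX2}. Let $\pi:X\to G/J$ be the projection, let $k=\dim G/J$, and let $x=g_0o$ with $\pi(x)\notin\pi(F)$. Taking products of one-parameter subgroups, choose entire maps $\alpha:\C^k\to G$ and $\beta:\C^{n-k}\to J$, with $\alpha(0)=\beta(0)=e$, such that
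\[ \Phi(z,w)=g\,\alpha(z)\beta(w)\,o \]
is a local biholomorphism at $0$ for every $g\in G$. By parametric transversality, we can take $g$ arbitrarily near $g_0$ so that the points of $\pi(F)$ are regular values of $z\mapsto g\alpha(z)J$. Their preimage $D\subset\C^k$ is then closed and discrete. Also, $x=\Phi(z_0,w_0)$ for a noncritical point $(z_0,w_0)$, and $z_0\notin D$. Each map $\Phi(z,\cdot)$ is nonconstant and $D$ is countable, so there is $w_1$ with $\Phi(z,w_1)\notin F$ for all $z\in D$. Let $u$ be an entire function that vanishes on $D$ and has $u(z_0)=1$. The map
\[ (z,w)\mapsto\Phi\big(z,w_1+u(z)(w-w_1)\big) \]
avoids $F$ and takes the noncritical point $(z_0,w_0)$ to $x$. Again (A) applies.

\smallskip\noindent
(3) \textit{There is a covering map $\pi:X\to Y$ such that $Y\setminus\pi(F)$ is Oka.}

Then $X\setminus\pi^{-1}(\pi(F))$ is Oka, being a covering space of an Oka manifold, and (B) applies. In particular, the theorem holds when $G$ acts through an abelian group, for then $X$ covers a compact torus and we can use Theorem \ref{t:positive}.

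\smallskip
We now prove the theorem when $H$ is the stabiliser of a point in the projective space of a holomorphic representation of $G$. Replace $G$ by its image. Its commutator subgroup $G'$ is algebraic \cite[\S 7]{Borel} and normal in the Zariski closure of $G$. The orbits of $G'$ in an orbit of that closure all have the same dimension, so they are closed in it. Hence $G'o$ is closed in $X$, and $G'H$ is a closed complex subgroup. If $0<\dim G'o<n$, we use (2). If $G'o$ is a point, then $G'$ acts trivially, and we use (3). If $G'o=X$, then $X$ is an algebraic homogeneous space of $G'$. The Lie algebra of $G'$ is spanned by those of its one-dimensional algebraic subgroups, whose orbits lie in algebraic curves. Since $n\geq 2$, we can use (1).

By this case, together with (2) and (3), the theorem holds whenever $H$ is contained in such a stabiliser $J\neq G$. One such stabiliser is the normaliser of $\mathfrak h$. So we may assume that $\mathfrak h$ is an ideal and, after passing to a quotient of $G$, that $H=\Gamma$ is discrete. Another is the preimage in $G$ of the Zariski closure of $\Ad\Gamma$ in $\GL(\mathfrak g)$, by Chevalley's theorem \cite[\S 5]{Borel}. So we may also assume that this closure contains $\Ad G$. Then every complex subspace of $\mathfrak g$ invariant under $\Ad\Gamma$ is an ideal.

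For $\Delta\subset\Gamma$, let $\mathfrak z(\Delta)$ be the subalgebra of $\mathfrak g$ fixed by $\Ad\Delta$, and let $C(\Delta)$ be the corresponding connected subgroup. If $y\in X$ is fixed by $\Delta$, then in the chart $v\mapsto\exp(v)y$ the elements of $\Delta$ act by the adjoint representation. So the orbits of $C(\Delta)$ in the fixed point set of $\Delta$ are relatively open. It follows that $C(\Delta)o$ is a closed submanifold of $X$ of dimension $\dim\mathfrak z(\Delta)$. Three cases remain.

If $G$ is semisimple, then by Zariski density there is $\gamma\in\Gamma$ such that $\mathfrak z(\gamma)$ is a Cartan subalgebra. Its $\Gamma$-conjugates span an ideal that contains a Cartan subalgebra, so they span $\mathfrak g$. The curves $t\mapsto\exp(tv)o$, with $v$ in these conjugates, lie in proper closed submanifolds of $X$, and (1) applies.

If $G$ is neither semisimple nor solvable, let $R$ be its radical. By Auslander's theorem \cite[Theorem 8.24]{Raghunathan}, the closure of the image of $\Gamma$ in $G/R$ has a solvable identity component. The complex span of its Lie algebra is solvable and invariant under $\Ad\Gamma$. It is therefore a solvable ideal in a semisimple algebra, and so is zero. Thus $R\Gamma$ is closed, and (2) applies.

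Finally, let $G$ be solvable and not abelian. If $\Ad\Gamma$ is abelian, then so is $\Ad G$, and the centre of $\mathfrak g$ contains $[\mathfrak g,\mathfrak g]\neq 0$. In this case we let $\Delta=\Gamma$, so that $\mathfrak z(\Delta)$ is the centre. Otherwise we let $\Delta=[\Gamma,\Gamma]$. Then $\Ad\Delta$ is nontrivial, and by Lie's theorem it fixes a nonzero vector. In both cases, $\Delta$ is normal in $\Gamma$ and $0\neq\mathfrak z(\Delta)\neq\mathfrak g$. So (2) applies with $J=C(\Delta)\Gamma$.
\end{proof}

\end{document}
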